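\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\en}{\mathbb N}
\newcommand{\er}{\mathbb R}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\dhat}{\widehat{\operatorname{d}}}
\newcommand{\clu}[1]{\operatorname{clust}(#1)}
\newcommand{\de}[1]{\delta(#1)}
\newcommand{\wde}[1]{\widetilde{\delta}(#1)}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Quantitative weak sequential completeness]{A short proof of the inequalities quantifying weak sequential completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20}
\keywords{weak sequential completeness; $L$-embedded Banach space; weak* cluster point; Baire category}

\begin{abstract}
O.~Kalenda, H.~Pfitzner and J.~Spurn\'y compared, with optimal constants, the diameter of the set of weak* cluster points of a bounded sequence with the distance of these points from the space. We give a short proof of their theorem which uses no $\ell_1$-sequences. The estimate valid in all Banach spaces follows from a diagonal argument and a separation, in place of the quantitative Rosenthal theorem. The opposite estimates in $L$-embedded spaces follow from one application of Baire's theorem.
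\end{abstract}

\maketitle

\section{Introduction and statement of the result}

A Banach space $X$ is \emph{weakly sequentially complete} when its weakly Cauchy sequences have weak limits in $X$. Both the hypothesis and the conclusion of this property can be measured in the bidual. For a bounded sequence $(x_k)$ in $X$, write $\clu{x_k}$ for the nonempty set of its weak* cluster points in $X^{**}$, and put
\[
\de{x_k}=\operatorname{diam}\clu{x_k},\qquad
\wde{x_k}=\inf\{\de{x_{k_n}}: k_1<k_2<\cdots\}.
\]
For $u\in X^{**}$ let $\dd(u,X)$ be the distance from $u$ to $X$, and for a nonempty set $A\subset X^{**}$ let
\[
\dd(A,X)=\inf_{u\in A}\dd(u,X),\qquad \dhat(A,X)=\sup_{u\in A}\dd(u,X).
\]
Scalars are real until Section~\ref{final}. If $x^*\in X^*$, every subsequential limit of $(x^*(x_k))$ is the value at $x^*$ of some element of $\clu{x_k}$. Hence
\begin{equation}\label{osc}
\limsup_{k\to\infty}x^*(x_k)-\liminf_{k\to\infty}x^*(x_k)\le\de{x_k},\qquad x^*\in B_{X^*}.
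\end{equation}

The space $X$ is \emph{$L$-embedded} if there is a linear projection $P$ of $X^{**}$ onto $X$ such that
\begin{equation}\label{Lproj}
\norm{u}=\norm{Pu}+\norm{u-Pu},\qquad u\in X^{**}.
\end{equation}
G.~Godefroy proved that such spaces are weakly sequentially complete, see \cite[Section~IV.2]{HWW}. G.~Godefroy, N.~Kalton and D.~Li \cite[Lemma~IV.7]{GKL} showed that they even satisfy $\dhat(\clu{x_k},X)\le\de{x_k}$. The sharp form of this estimate, together with a converse, was found by O.~Kalenda, H.~Pfitzner and J.~Spurn\'y \cite[Theorem~1]{KPS}.

\begin{thm}\label{main}
Every bounded sequence $(x_k)$ in a Banach space $X$ satisfies
\begin{equation}\label{first}
\wde{x_k}\le 2\,\dhat(\clu{x_k},X).
\end{equation}
When $X$ is $L$-embedded, it satisfies in addition
\begin{align}
2\,\dhat(\clu{x_k},X)&\le\de{x_k},\label{second}\\
2\dd(\clu{x_k},X)&\le\wde{x_k}.\label{third}
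\end{align}
\end{thm}

The unit vector basis of $\ell_1$ gives equality in all three, see \cite[Remark~2]{KPS}.

The proof in \cite{KPS} passes through $\ell_1$-sequences in both directions. For \eqref{first} it combines E.~Behrends' quantitative version of Rosenthal's $\ell_1$-theorem \cite[Theorem~3.2]{Be} with a result of H.~Knaust and E.~Odell \cite[Proposition~4.2]{KO} on translates of $\ell_1$-sequences. The recent treatment of the corresponding inequality for sets in \cite[Lemma~3.5]{Ka} rests on the same two results. For \eqref{second}, an $\ell_1$-sequence is built by induction, using finite nets in the spheres of the spaces $\ell_1^n$.

The purpose of this note is to prove Theorem~\ref{main} without any of these ingredients. We use only the theorems of Hahn--Banach, Banach--Alaoglu, Goldstine and Baire. The main point concerns \eqref{first}. After passing to a subsequence, any two cluster points are equally far from each vector in the span of the sequence, and this already bounds their mutual distance by twice their distance from $X$. For \eqref{second} we show that a generic functional in $B_{X^*}$ oscillates by the required amount.

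Several of the ideas have antecedents. The diagonal argument in Lemma~\ref{equi} resembles the extraction of regular subsequences due to K.~Goebel and T.-C.~Lim, see \cite[Chapter~15]{GK}. The use of the functions $y\mapsto\norm{u-y}$, $u\in X^{**}$, goes back to B.~Maurey \cite{Ma}; for $L$-orthogonal sequences, subsequences whose cluster points share this function on a separable subspace appear in \cite[Section~3]{AMR}. Lemma~\ref{compare} adapts the standard proof that $\dd(v,Y)\le2\dd(v,X)$ for $v$ in the weak* closure of a subspace $Y$. The density argument in the proof of \eqref{second} is a form of Godefroy's `ace of $\Diamond$' argument, and it was his idea to combine it with category in the dual ball, see \cite[Section~IV.2]{HWW}. What we add there is a choice of open sets which yields the optimal constant. Functionals of large oscillation are also obtained from Baire's theorem, for a different problem in $L_1$-spaces, in \cite[Section~3]{Ch}.

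\section{Proof of Theorem~\ref{main}}

Inequality \eqref{first} will follow from two lemmas, valid in any Banach space $X$.

\begin{lemma}\label{equi}
Let $Y$ be a separable subspace of $X$. Every bounded sequence $(x_k)$ in $X$ has a subsequence $(x_{k_n})$ such that
\[
\norm{u-y}=\norm{v-y}\qquad\text{for all }u,v\in\clu{x_{k_n}}\text{ and }y\in Y.
\]
\end{lemma}

\begin{proof}
For an infinite set $M\subset\en$ let $K(M)$ be the set of weak* cluster points of $(x_k)_{k\in M}$. Let $(y_n)$ list each point of a countable dense set $D\subset Y$ infinitely often. We define infinite sets $\en=M_0\supset M_1\supset\cdots$ as follows. Given $M_{n-1}$, put
\[
r_n=\sup\{\norm{w-y_n}: w\in K(M_{n-1})\}
\]
and choose $w\in K(M_{n-1})$ and $x^*\in B_{X^*}$ with $(w-y_n)(x^*)>r_n-\frac1n$. Since $w$ is a cluster point, the set
\[
M_n=\{k\in M_{n-1}: x^*(x_k-y_n)>r_n-\tfrac1n\}
\]
is infinite. Every $v\in K(M_n)$ belongs to $K(M_{n-1})$, and so
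\[
r_n-\tfrac1n\le(v-y_n)(x^*)\le\norm{v-y_n}\le r_n.
\]
Now pick $k_1<k_2<\cdots$ with $k_n\in M_n$. Any two cluster points $u,v$ of $(x_{k_n})$ lie in all the sets $K(M_n)$, so $\norm{u-y_n}$ and $\norm{v-y_n}$ differ by at most $\frac1n$ for every $n$. Thus $\norm{u-y}=\norm{v-y}$ for $y\in D$, and by continuity for $y\in Y$.
\end{proof}

\begin{lemma}\label{compare}
Let $Y$ be a subspace of $X$ and let $v$ belong to its weak* closure in $X^{**}$. If $u\in X^{**}$ satisfies $\norm{u-y}\le\norm{v-y}$ for all $y\in Y$, then
\[
\norm{u-v}\le2\dd(v,X).
\]
\end{lemma}

\begin{proof}
Fix $x\in X$, $x^*\in B_{X^*}$ and $\ep>0$. The set
\[
C=\{y\in Y: x^*(y)<v(x^*)+\ep\}
\]
is convex and has $v$ in its weak* closure. It follows that
\begin{equation}\label{sep}
r:=\inf_{y\in C}\norm{x-y}\le\norm{v-x}.
\end{equation}
Indeed, if $r>0$, separating $C-x$ from the open ball of radius $r$ about $0$ gives $y^*\in B_{X^*}$ with $y^*(y-x)\ge r$ for all $y\in C$, whence $(v-x)(y^*)\ge r$.

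For every $y\in C$ we have
\[
(u-v)(x^*)-\ep\le(u-y)(x^*)\le\norm{u-y}\le\norm{v-y}\le\norm{v-x}+\norm{x-y}.
\]
Taking the infimum over $y\in C$ and using \eqref{sep}, we get $(u-v)(x^*)\le2\norm{v-x}+\ep$. As $\ep$, $x^*$ and $x$ were arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{first}]
Let $Y$ be the linear span of $(x_k)$ and take the subsequence $(x_{k_n})$ given by Lemma~\ref{equi}. Its cluster points lie in the weak* closure of $Y$ and in $\clu{x_k}$. By Lemma~\ref{compare}, any two of them satisfy
\[
\norm{u-v}\le2\dd(v,X)\le2\,\dhat(\clu{x_k},X).
\]
Hence $\wde{x_k}\le\de{x_{k_n}}\le2\,\dhat(\clu{x_k},X)$.
\end{proof}

\begin{proof}[Proof of \eqref{second}]
Let $u\in\clu{x_k}$ and set $s=u-Pu$. Since $\dd(u,X)\le\norm s$, it suffices to prove that $2\norm s\le\de{x_k}$. We may assume that $s\ne0$. Replacing $x_k$ by $x_k-Pu$, which does not change $\de{x_k}$, we may also assume that $s\in\clu{x_k}$. For $n\in\en$ and $\sigma\in\{-1,1\}$ consider the relatively weak* open subset
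\[
G_{n,\sigma}=\{x^*\in B_{X^*}: \sigma x^*(x_k)>\norm s-\tfrac1n\text{ for some }k\ge n\}
\]
of $B_{X^*}$. We claim that it is weak* dense in $B_{X^*}$.

Let $x^*\in B_{X^*}$. By \eqref{Lproj} we have $\norm{x+ts}=\norm x+|t|\norm s$ for $x\in X$ and $t\in\er$. So the functional
\[
x+ts\mapsto x^*(x)+\sigma t\norm s
\]
on $X\oplus\er s$ has norm at most one, and it extends to an element of $B_{X^{***}}$. By Goldstine's theorem some net $(x^*_\tau)$ in $B_{X^*}$ converges to this extension pointwise on $X^{**}$. Thus $x^*_\tau\to x^*$ weak* and $\sigma s(x^*_\tau)\to\norm s$. Eventually $\sigma s(x^*_\tau)>\norm s-\frac1n$, and then $x^*_\tau\in G_{n,\sigma}$ because $s$ is a cluster point of $(x_k)$. This proves the claim.

As $B_{X^*}$ is weak* compact, Baire's theorem provides a functional $x^*$ lying in all the sets $G_{n,\sigma}$. It satisfies
\[
\limsup_{k\to\infty}x^*(x_k)\ge\norm s\qquad\text{and}\qquad\liminf_{k\to\infty}x^*(x_k)\le-\norm s,
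\]
so $\de{x_k}\ge2\norm s$ by \eqref{osc}.
\end{proof}

\begin{proof}[Proof of \eqref{third}]
This is a formal consequence of \eqref{second}, as in \cite{KPS}. For each subsequence we have $\emptyset\ne\clu{x_{k_n}}\subset\clu{x_k}$, and therefore
\[
2\dd(\clu{x_k},X)\le2\,\dhat(\clu{x_{k_n}},X)\le\de{x_{k_n}}.
\]
The infimum of the right-hand side over all subsequences is $\wde{x_k}$.
\end{proof}

\section{Final remarks}\label{final}

Theorem~\ref{main} also holds over the complex field, as noted in \cite[Section~5]{KPS}, and the proof above covers this case. One takes real parts of the values of functionals wherever they occur in an inequality, including \eqref{osc}, and lets $t$ range over $\mathbb C$ in the proof of \eqref{second}.

Unlike the original argument, ours does not produce a subsequence equivalent to the basis of $\ell_1$. It does give other information. Lemmas~\ref{equi} and~\ref{compare} show that every bounded sequence has a subsequence whose cluster points satisfy
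\[
\norm{u-v}\le2\min\{\dd(u,X),\dd(v,X)\}.
\]
For a sequence in a weakly compact set the right-hand side vanishes, and we recover the fact that weakly compact sets are weakly sequentially compact. In an $L$-embedded space, the proof of \eqref{second} shows that for each $u\in\clu{x_k}$ the functionals whose oscillation along $(x_k)$ is at least $2\dd(u,X)$ form a weak* residual subset of $B_{X^*}$.

\end{document}
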